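\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Hg}{\mathcal H}
\newcommand{\Sg}{\mathcal S}
\newcommand{\Tg}{\mathcal T}
\newcommand{\Gg}{\mathcal G}
\newcommand{\Ng}{\mathcal N}
\newcommand{\Dg}{\mathcal D}
\newcommand{\Cg}{\mathcal C}
\newcommand{\pa}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\Si}{\Sigma}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Propagators for multi-particle Schr\"odinger equations under
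the optimal decay condition on the magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\allowdisplaybreaks
\maketitle

\begin{abstract}
We study $N$ quantum particles in an external electromagnetic field with
singular time dependent interactions. Yajima's construction of the
unitary propagator requires the derivatives of the magnetic field to be
$O(|x|^{-\mu})$ with $\mu>1$. We prove existence, uniqueness and
Strichartz estimates for $\mu=1$, so that the field need not have a limit
at infinity. We also admit interactions in weak Lebesgue spaces,
including small one-body and two-body potentials in
$L^\infty_tL^{d/2,\infty}_x$, $d\ge3$. The exponent $\mu=1$ is optimal:
for every $\mu<1$, every dimension $d\ge2$ and all large even $N$ there
are a static field and a smooth interaction, continuous in time with
values in every $L^p$, $p<\infty$, for which no propagator exists.
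\end{abstract}

\section{Introduction}

Let $N$ particles with masses $m_j>0$ and charges $e_j\in\R$ move in
$\R^d$. Their configuration is a point $x=(x_1,\dots,x_N)$ of
$X=\R^{Nd}$ and their state is a vector in $\Hg=L^2(X)$. Given external
scalar and vector potentials $\ph$ and $A$ on $\R\times\R^d$ and a real
interaction $V$ on $\R\times X$, we set
\begin{equation}
H_0(t)=\sum_{j=1}^N\Big(\frac1{2m_j}(-i\nabla_j-e_jA(t,x_j))^2
+e_j\ph(t,x_j)\Big)
\end{equation}
and consider the Schr\"odinger equation
\begin{equation}\label{SE}
i\pa_tu=H_0(t)u+V(t,x)u .
\end{equation}
A \emph{unitary propagator} for \eqref{SE} is a strongly continuous
family of unitary operators $U(t,s)$ on $\Hg$ such that
$U(t,r)U(r,s)=U(t,s)$ and $U(t,s)f$ solves \eqref{SE} with value $f$ at
time $s$. In this paper we determine the rate at which the derivatives of
the magnetic field must decay for a propagator to exist, for all $N$,
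under integrability conditions on $V$ alone.

We first recall what is known. Semigroup and energy methods tolerate
very large fields, but need regularity of the potentials in time or in
space; see \cite{AY,Ic}. Yajima \cite{Y1,Y2} replaced such regularity by
space-time integrability, using Strichartz estimates, and in \cite{Y3}
he extended this theory to $N$ particles. The latter paper is our
starting point. Its estimates come from the short time fundamental
solution of \cite{Fu,Y2}, whose construction assumes that the magnetic
field satisfies
\begin{equation}\label{old}
|\pa_x^\alpha B(t,x)|\le C_\alpha\la x\ra^{-1-\ep_\alpha},\qquad
\ep_\alpha>0,\quad|\alpha|\ge1 .
\end{equation}
The same condition is imposed, for one particle, in Mizutani's lossless
Strichartz estimates for linearly growing vector potentials \cite{Mi}
and in the recent well-posedness theory of Frey and Weng \cite{FW}. It
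forces $B$ to have a limit at infinity and excludes a potential as simple
as $A(x)=(\la x\ra,0,\dots,0)$, $d\ge2$. The later $N$-body estimates of
Hong \cite{Ho} and Yajima \cite{Y4} concern small pair interactions
without external field. The counterexamples of \cite{GVV,FG} concern
Strichartz estimates on infinite time intervals.

The role of \eqref{old} is to bound
$\int|\dot\ga||\nabla B(t,\ga)|\,dt$ uniformly over classical paths
$\ga$. For $\ep_\alpha=0$ this integral can grow like the logarithm of
the speed, and uniform control of the linearized flow is lost. We shall
see that the loss matters only for paths whose two ends lie in nearly
opposite directions. On such paths the order of the two times is
determined by the direction of the velocity, and this can be used in
place of a dispersive estimate.

We now state the results. Put $\la x\ra=(1+|x|^2)^{1/2}$ and
$B_{jk}=\pa_jA_k-\pa_kA_j$. Let $\mu\ge0$.

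\begin{assumption}\label{A}
The potentials $\ph$ and $A$ are real and smooth in $x$, with
$\pa_x^\alpha\ph\in C^0(\R\times\R^d)$ and
$\pa_x^\alpha A\in C^1(\R\times\R^d)$ for all $\alpha$. Locally uniformly
in $t$,
\begin{gather*}
|\pa_x^\alpha\ph|\le C_\alpha\quad(|\alpha|\ge2),\\
|\pa_x^\alpha A|+|\pa_x^\alpha\pa_tA|\le C_\alpha,\qquad
|\pa_x^\alpha B|\le C_\alpha\la x\ra^{-\mu}\quad(|\alpha|\ge1).
\end{gather*}
\end{assumption}

For the interactions we follow the notation of \cite{Y3}. Give $X$ the
inner product $\sum m_jx_j\cdot y_j$. A \emph{cluster} is a nonempty set
$D\subset\{1,\dots,N\}$. Let $X_{D,r}$ be the subspace on which $x_j=0$
for $j\notin D$ and, if $|D|\ge2$, also $\sum_{j\in D}m_jx_j=0$. Its
dimension $n_D$ is $d$ if $|D|=1$ and $(|D|-1)d$ otherwise. We write
$x_{D,r}$ for the orthogonal projection of $x$ onto $X_{D,r}$ and
$\Hg_D=L^2(X_{D,r}^\perp)$, so that $\Hg=L^2(X_{D,r},\Hg_D)$. Let $L^p_w$
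be the normed Lorentz space $L^{p,\infty}$ for $1<p<\infty$, and $L^p$
for $p=1,\infty$.

\begin{definition}
A pair $(D,p)$ is \emph{admissible} if $\max(1,n_D/2)\le p\le\infty$ and
$(n_D,p)\ne(2,1)$. It is \emph{critical} if moreover $p=n_D/2$. The
exponents $a,l,\theta$ of the pair are given by
\[
\frac1a=1-\frac{n_D}{2p},\qquad\frac1l=\frac12-\frac1{2p},\qquad
\frac1\theta=\frac{n_D}{4p}.
\]
Two clusters are \emph{compatible} if they are equal or disjoint, or if
$d\ge3$ and neither is a proper subset of the other with at least two
elements.
\end{definition}

For $d\ge3$, all clusters of one or two particles are compatible with
each other.

\begin{assumption}\label{V}
$V$ is real and measurable, and on each compact interval $I$ it is
dominated by a finite sum,
\[
|V(t,x)|\le\sum_\nu v_\nu(t,x_{D_\nu,r}),\qquad
\|v_\nu\|_{L^{a_\nu}(I,L_w^{p_\nu}(X_{D_\nu,r}))}<\infty,
\]
where $v_\nu\ge0$ and $(D_\nu,p_\nu)$ is admissible. The clusters of the
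critical terms are pairwise compatible, and the sum of the norms of the
critical terms is at most $\ep_0$.
\end{assumption}

Here $\ep_0>0$ is a constant, fixed in Section 3, which depends only on
$N$, $d$ and the masses. Let $\Si(k)$ be the space of $u$ with
$x^\alpha\pa^\beta u\in L^2$ for $|\alpha+\beta|\le k$, and $\Si(-k)$ its
dual.

\begin{theorem}\label{main}
Suppose that Assumption \ref{A} holds with $\mu=1$ and that Assumption
\ref{V} holds. Then \eqref{SE} has a unitary propagator such that
$u(t)=U(t,s)f$ has the following properties for $f\in\Hg$, $s\in\R$ and
compact intervals $I$.
\begin{enumerate}
\item[{\rm(1)}] $|V|^{1/2}u\in L^2(I\times X)$, and $u$ is absolutely
continuous on $I$ with values in $\Si(-2)$ and satisfies \eqref{SE} for
a.e.\ $t$. It is the only such function in $C(\R,\Hg)$ with $u(s)=f$.
\item[{\rm(2)}] For every admissible pair $(D,p)$,
\begin{equation}\label{str}
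\|u\|_{L^\theta(I,L^l(X_{D,r},\Hg_D))}\le C_I\|f\|,
\end{equation}
provided, when $(D,p)$ is critical, that $D$ is compatible with the
clusters of the critical terms in Assumption \ref{V}.
\end{enumerate}
\end{theorem}

\begin{remark}\label{compare}
Theorem 1.4 of \cite{Y3} assumes \eqref{old} and $V=\sum_DV_D$, where,
modulo $L^1(I,L^\infty)$, each $V_D$ lies in $L^a(I,L^p)$ with $p>n_D/2$
or in $C(I,L^{n_D/2})$. A function of the last class is bounded up to an
arbitrarily small element of $L^\infty(I,L^{n_D/2})$, so it meets our
smallness condition. Besides allowing $\ep_\alpha=0$, Theorem \ref{main}
admits weak Lebesgue spaces. For $d\ge3$ it applies to
\[
V=\sum_{j,k}\frac{Z_{jk}(t)}{|x_j-y_k(t)|^2}
+\sum_{j<k}\frac{c_{jk}(t)}{|x_j-x_k|^2}
\]
with uniformly small measurable coefficients and finitely many arbitrary
measurable trajectories $y_k$.

The statement in \cite{Y3} has no compatibility condition, and in that
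one respect it is not contained in ours. The difference arises only when
there is a critical force among three or more bodies. For two distinct
critical clusters, \cite[Lemma 2.3]{Y3} asserts a retarded estimate which
falls outside both the Keel--Tao theorem (the two mixed norms belong to
different scales) and the Christ--Kiselev lemma (both time exponents are
$2$). We therefore do not use it. We prove it for compatible clusters in
Proposition \ref{ret}. For the other clusters we need an extra
logarithm; see Remark \ref{log}.
\end{remark}

The second theorem shows that $\mu=1$ cannot be lowered.

\begin{theorem}\label{sharp}
Let $d\ge2$, $0\le\mu<1$, $m_j=e_j=1$ and $\ph=0$. There is a time
independent $A$ satisfying Assumption \ref{A} with this $\mu$ for which
the following hold.
\begin{enumerate}
\item[{\rm(1)}] Let $N$ be even, $(N-1)(d-1)(1-\mu)>4$ and
$D=\{1,\dots,N\}$. There are $f\in\Hg$ and a real smooth function
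$V(t,x_{D,r})$, belonging to $C(\R,L^p(X_{D,r}))$ for all
$1\le p<\infty$, such that \eqref{SE} has no distributional solution in
$C([0,1],\Hg)$ with $u(0)=f$. In particular there is no unitary
propagator.
\item[{\rm(2)}] For $N=1$ and $V=0$, the estimate \eqref{str} fails
whenever $l>2$.
\end{enumerate}
\end{theorem}

We do not know whether a propagator always exists, in a class without
Strichartz estimates, when $\mu<1$ and $N$ is small.

The paper is arranged as follows. In Section 2 we describe the one-particle
fundamental solution away from opposite directions and derive the
Strichartz estimates for $H_0(t)$. Theorem \ref{main} is proved in
Section 3 and Theorem \ref{sharp} in Section 4. Norms without a subscript
are $L^2$ norms or operator norms on $L^2$, and $C,c$ are positive
constants which may change from line to line. All times lie in a fixed
compact interval.

\section{Preliminaries}

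We begin with a standard fact which needs no decay of $\nabla B$.

\begin{lemma}\label{free}
Under Assumption \ref{A} with $\mu=0$, $H_0(t)$ has a unitary propagator
$U_0(t,s)$, which is the tensor product of the one-particle propagators.
It is bounded on every $\Si(k)$ and strongly $C^1$ on $\Sg$. For
$G\in L^1(I,\Si(-2))$, a function $u\in C(I,\Hg)$ solves
$i\pa_tu=H_0u+G$ in the sense of distributions if and only if
\begin{equation}\label{duh}
u(t)=U_0(t,s)u(s)+(\Gg_sG)(t),\qquad
(\Gg_sG)(t)=-i\int_s^tU_0(t,r)G(r)\,dr .
\end{equation}
Such a $u$ is absolutely continuous with values in $\Si(-2)$.
\end{lemma}
\begin{proof}
The commutators of $H_0$ with a coordinate or a partial derivative have
the form $b\cdot\nabla+b_0$, with all $\pa^\alpha b$ bounded and all
$\pa^\alpha b_0=O(\la x\ra)$. Hence, for $\Lambda=-\Delta+|x|^2$, the
commutator $[H_0,\Lambda^k]$ maps $\Si(k)$ to $\Si(-k)$. Let
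$P_n=1_{[0,n]}(\Lambda)$. By Gronwall's inequality the propagators of
$P_nH_0(t)P_n$ are bounded on each $\Si(k)$, uniformly in $n$.
Compactness gives solutions in $C^1(I,\Sg)$ for data in $\Sg$, and
conservation of the norm makes them unique. This yields $U_0$ and the
product formula. Pairing the equation with solutions in $\Sg$ gives the
equivalence with \eqref{duh}. Finally, $H_0u+G\in L^1(I,\Si(-2))$.
\end{proof}

For the rest of this section $\mu=1$. We use $\sqrt{m_j}x_j$ as
coordinates. Then $X$ is Euclidean, and each particle has unit mass and
charge and its own potentials satisfying Assumption \ref{A}.

\subsection{Classical paths}

In this subsection and the next we consider one particle. Put
$E=-\nabla\ph-\pa_tA$ and $F(t,x,v)=E(t,x)+B(t,x)v$.

Partition the unit sphere into finitely many Borel sets $\omega$ of
diameter at most $1/10$. The \emph{cells} are the ball $\{|x|\le20\}$ and
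the sets $\{|x|>20,\ x/|x|\in\omega\}$. Two cells are \emph{opposite} if
both are unbounded and $\dist(\omega,-\omega')<1/10$. If $\Ga,\Ga'$ are
not opposite, then
\begin{equation}\label{cone}
1+|\tau x+(1-\tau)y|\ge c\,(\tau|x|+(1-\tau)|y|),\qquad
x\in\Ga,\ y\in\Ga',\ 0\le\tau\le1 .
\end{equation}

We rescale a time interval $[t_0-h^2,t_0+h^2]$ to $[-1,1]$. Thus we
replace the potentials by $hA(t_0+h^2r,hx)$ and $h^2\ph(t_0+h^2r,hx)$,
and the cells by their dilates by $h^{-1}$, keeping the same letters.
With $\varrho(x)=h^{-1}+|x|$ we then have
\begin{equation}\label{small}
\varrho^{-1}(|A|+|E|)+|B|+|\pa^\alpha A|+|\pa^\alpha E|
+\varrho|\pa^\alpha B|\le C_\alpha h^2,\qquad|\alpha|\ge1 .
\end{equation}
Only derivatives up to an order depending on $Nd$ will be used. We take
$h$ so small that the right side is at most $h$ for these, and decrease
$h$ further as needed. \emph{The constants below are then independent of
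the fields}, unless the contrary is stated.

For all $x,x'$ and $|\alpha|\ge0$ we have
$|\pa^\alpha B(x')-\pa^\alpha B(x)|\le Ch|x'-x|/\varrho(x)$. Indeed, this
follows from the mean value theorem if $|x'-x|\le\varrho(x)/2$ and from
$|\pa^\alpha B|\le h$ otherwise. Consequently
\begin{equation}\label{lip}
|\pa_x^\alpha F(r,x',v')-\pa_x^\alpha F(r,x,v)|
\le Ch\Big(|v'-v|+\Big(1+\frac{|v|}{\varrho(x)}\Big)|x'-x|\Big).
\end{equation}
Note that the coefficient involves only one of the two points.

A \emph{path} is a solution of $\ddot\ga=F(r,\ga,\dot\ga)$ on $[-1,1]$.
We set $\ell_\ga=1+|\dot\ga|/\varrho(\ga)$. For any $r_0$, Gronwall's
inequality gives
\begin{equation}\label{straight}
\varrho(\ga)+|\dot\ga|\le CM,\quad|\ddot\ga|\le ChM,\qquad
M=\varrho(\ga(r_0))+|\dot\ga(r_0)| .
\end{equation}

\begin{lemma}\label{paths}
{\rm(1)} For every path and $R\ge2$,
$\int_{\{|\ga|\le R\}}\ell_\ga\,dr\le C\log R$.

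{\rm(2)} If $x$ and $y$ lie in cells which are not opposite, there is a
path with $\ga(-1)=y$, $\ga(1)=x$ and $\ell_\ga(r)\le C/(1-|r|)$.

{\rm(3)} Let $\ga$ be as in {\rm(2)}, let $\beta$ be any path, and put
$\delta=\beta-\ga$, $z=|\delta(0)|+|\dot\delta(0)|$. Then
\begin{gather}
|\dot\delta(r)|\le Cz(1-|r|)^{-1/2},\qquad
|\delta(r)-\delta(0)-r\dot\delta(0)|\le Chz,\label{jac}\\
\Big|\int_0^r\ell_\beta\Big|\le C\log\frac{2+z}{1-|r|}.\label{lens}
\end{gather}
In particular $z$ is comparable to $|\delta(1)|+|\delta(-1)|$.
\end{lemma}
\begin{proof}
(1) Let $r_0$ minimize $|\ga|$, and put $b=\varrho(\ga(r_0))\ge1$,
$\lambda=|\dot\ga(r_0)|$. We have $\varrho(\ga(r))\ge b$ and, by
\eqref{straight}, $\varrho(\ga(r))\ge\lambda|r-r_0|/2-2b$. Hence
$\varrho(\ga(r))\ge c(b+\lambda|r-r_0|)$. So
$\ell_\ga\le C+C\lambda/(b+\lambda|r-r_0|)$, and
$\lambda|r-r_0|\le CbR$ where $|\ga|\le R$. Integration gives (1).

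(2) The path with $\ga(-1)=y$, $\dot\ga(-1)=v$ ends at
$y+2v+O(h(\varrho(y)+|v|))$. By Brouwer's theorem this equals $x$ for
some $v$, and then $M\le C(h^{-1}+|x|+|y|)$ in \eqref{straight}. The path
differs from the affine one with the same ends by at most $ChM(1-|r|)$.
On the affine path $\varrho\ge cM(1-|r|)$ by \eqref{cone}. The same lower
bound therefore holds on $\ga$, while $|\dot\ga|\le CM$.

(3) By \eqref{lip}, $|\ddot\delta|\le Ch(|\dot\delta|+\ell_\ga|\delta|)$.
Gronwall's inequality gives
$|\delta|+|\dot\delta|\le Cz(1-|r|)^{-Ch}$. Thus
$|\ddot\delta|\le Chz(1-|r|)^{-3/2}$, and integration gives \eqref{jac}.
Where $|\beta|\ge2+z$, \eqref{jac} implies
$\varrho(\ga)\le C\varrho(\beta)$ and so $\ell_\beta\le C/(1-|r|)$. On the
remaining set we use (1).
\end{proof}

\subsection{Fundamental solutions}

Let $H_1$ and $U_1$ be the one-particle Hamiltonian and propagator. To a
path $\ga$ we attach the phase
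\[
\Phi_\ga(r,w)=\big(\dot\ga(0)+A(0,\ga(0))\big)\cdot w+\int_0^r
\Big(\frac{|\dot\ga|^2}2+A(\sigma,\ga+w)\cdot\dot\ga
-\ph(\sigma,\ga+w)\Big)d\sigma .
\]
Differentiation in $r$ verifies that
\begin{multline}\label{grad}
\nabla\Phi_\ga(r,w)=A(r,\ga(r)+w)+\dot\ga(0)-A(0,\ga(0)+w)+A(0,\ga(0))\\
+\int_0^rF(\sigma,\ga+w,\dot\ga)\,d\sigma .
\end{multline}

\begin{lemma}\label{frame}
Suppose $|\int_0^r\ell_\ga|\le C\log(R/(1-|r|))$ for $|r|<1$, where
$R\ge2$. Let $u(r)=U_1(r,0)f$, $f\in\Sg$, and
$v(r,w)=e^{-i\Phi_\ga(r,w)}u(r,\ga(r)+w)$. For each $k$, if $h$ is small
enough,
\[
\|v(r)\|_{\Si(k)}\le C_kR\,\|v(0)\|_{\Si(k+2)},\qquad|r|\le1 .
\]
\end{lemma}
\begin{proof}
Substitution gives $i\pa_rv=\frac12\pi^2v$, where $\pi=-i\nabla-\tilde A$
and $\tilde A=A(r,\ga+w)+\dot\ga-\nabla\Phi_\ga$. By \eqref{grad},
\begin{gather*}
\tilde A(0,w)=A(0,\ga(0)+w)-A(0,\ga(0)),\\
-\pa_r\tilde A=G:=F(r,\ga+w,\dot\ga)-F(r,\ga,\dot\ga).
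\end{gather*}
By \eqref{small} and \eqref{lip},
$|\pa^\alpha G|\le Ch\ell_\ga\la w\ra$ for $|\alpha|\ge0$. The derivation
$Q\mapsto\pa_rQ+\frac i2[\pi^2,Q]$ sends $w_j$ to $\pi_j$ and $\pi_j$ to
$G_j+\frac12\sum_m(B_{jm}\pi_m+\pi_mB_{jm})$, with $B$ evaluated at
$\ga+w$. Let $N_k(r)$ be the sum of $\|Qv(r)\|$ over all products $Q$ of
at most $k$ of the operators $w_j,\pi_j$. Applying the derivation to $Q$
and moving the coefficients to the left, we find
$|\dot N_k|\le C_k(1+h\ell_\ga)N_k$. With $L=\log(R/(1-|r|))$ this gives
$N_k(r)\le C_ke^{C_khL}\|v(0)\|_{\Si(k)}$. Since
$|\pa^\alpha\tilde A|\le CL\la w\ra$, it follows that
\[
\|\pa_rv\|_{\Si(k)}\le C_kL^kN_{k+2}(r)
\le C_k\Big(\frac R{1-|r|}\Big)^{1/2}\|v(0)\|_{\Si(k+2)} .
\]
The right side is integrable in $r$.
\end{proof}

The power of $R$ here does not depend on $k$. We exploit this through a
wave packet expansion of the propagator, a method for which we refer to
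\cite{KoT} and, in the magnetic case, to \cite{FW}. Let
$g(x)=c\,e^{-|x|^2/2}$, $\|g\|=1$. Parametrize paths by $q=\beta(0)$ and
$\xi=\dot\beta(0)+A(0,q)$, and let $g_\beta(r)$ be the solution with
$g_\beta(0,x)=e^{i\xi\cdot(x-q)}g(x-q)$. Plancherel's theorem gives
\begin{equation}\label{packet}
(U_1(r,r')f_1,f_2)=(2\pi)^{-d}\iint(f_1,g_\beta(r'))\,(g_\beta(r),f_2)\,
dq\,d\xi .
\end{equation}

\begin{lemma}\label{kernel}
Let $\Ga,\Ga'$ be cells which are not opposite, and $m=2Nd+2$. For
$x\in\Ga$, $y\in\Ga'$ choose $\ga$ as in Lemma \ref{paths}\,{\rm(2)} and
put $\Phi^\pm_{xy}=\Phi_\ga(\pm1,\cdot)$. On $|w|,|w'|<2$ the kernel $K$
of $U_1(1,-1)$ satisfies
\[
K(x+w,y+w')=e^{i\Phi^+_{xy}(w)-i\Phi^-_{xy}(w')}b_{xy}(w,w'),\qquad
\|b_{xy}\|_{C^m}\le C .
\]
On the same ball, for $\tilde x\in\Ga$ and $\tilde y\in\Ga'$,
\begin{equation}\label{phase}
\begin{split}
\|\nabla(\Phi^+_{x\tilde y}-\Phi^+_{xy})-\tfrac12(y-\tilde y)\|_{C^m}
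&\le Ch|y-\tilde y|,\\
\|\nabla(\Phi^-_{\tilde xy}-\Phi^-_{xy})-\tfrac12(\tilde x-x)\|_{C^m}
&\le Ch|x-\tilde x| .
\end{split}
\end{equation}
\end{lemma}
\begin{proof}
Put $v_\beta^\pm(w)=e^{-i\Phi^\pm_{xy}(w)}g_\beta(\pm1,\ga(\pm1)+w)$. By
\eqref{packet},
\[
b_{xy}(w,w')=(2\pi)^{-d}\iint v_\beta^+(w)\overline{v_\beta^-(w')}\,
dq\,d\xi .
\]
The number $z$ of Lemma \ref{paths}\,(3) is comparable to the distance
between the parameters $(q,\xi)$ of $\beta$ and those of $\ga$. Lemma
\ref{frame} for the path $\ga$, with $R=2$, gives
$\|v_\beta^\pm\|_{H^{2k}}\le C\la z\ra^{2k+2}$. The same lemma for
$\beta$, with $R=2+z$ by \eqref{lens}, gives
\[
\|\la\,\cdot-\beta(\pm1)\ra^Mg_\beta(\pm1)\|\le C_M\la z\ra .
\]
For at least one sign $|\beta(\pm1)-\ga(\pm1)|\ge cz$. For that sign the
norm of $v_\beta^\pm$ in $L^2(|w|<2)$ is $O(\la z\ra^{1-M})$, and by
interpolation its norm in $H^k(|w|<2)$ is $O(\la z\ra^{(2k+3-M)/2})$.
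Take $k>m+d/2$ and then $M$ large. The integral for $b_{xy}$ then
converges in $C^m$, with a uniform bound.

Next let $\beta$ be the path chosen for $(x,\tilde y)$. Then
$\delta(1)=0$ and $\delta(-1)=\tilde y-y$. By \eqref{jac},
\[
z\le C|y-\tilde y|,\qquad\dot\delta(0)=\tfrac12(y-\tilde y)+O(hz),\qquad
|\delta(r)|\le Cz(1-r)^{1/2}.
\]
Subtract the formulas \eqref{grad} for $\beta$ and $\ga$ at $r=1$. The
first terms cancel. By \eqref{lip}, what remains differs from
$\dot\delta(0)$ in $C^m$ by at most
$Ch|\delta(0)|+Ch\int_0^1(|\dot\delta|+\ell_\ga|\delta|)\,dr\le Chz$. This
is the first line of \eqref{phase}. The second is proved in the same way
on $[-1,0]$.
\end{proof}

For opposite cells we show that a particle moving in the wrong direction
does not pass from one to the other. We state this in the unscaled
variables. If $\Ga,\Ga'$ are opposite, there is a unit vector $e$ such
that their unit neighborhoods lie in $\Cg_+$ and $\Cg_-$ respectively,
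where $\Cg_\pm=\{\pm e\cdot x\ge1+|x|/2\}$. Choose real $\chi_\pm$
supported in $\Cg_\pm$, bounded with all derivatives, with $\chi_+=1$ on
$\Ga$ and $\chi_-=1$ on $\Ga'$. Choose smooth monotone functions
$\zeta_\pm$ with $\zeta_++\zeta_-=1$ and $\zeta_\pm(\tau)=0$ for
$\pm\tau\le-1$. Put $\Pi_\pm=\zeta_\pm(-ie\cdot\nabla)$.

\begin{lemma}\label{wrong}
There are $T,C'>0$, depending on the fields, such that
\[
\big\|[H_1(t),\chi_+]\,U_1(t,s)\,[H_1(s),\chi_-\Pi_\mp]\big\|\le C',
\qquad0<\pm(t-s)\le T .
\]
\end{lemma}
\begin{proof}
Let $t>s$. The operator is a sum of two terms
$P_+U_1(t,s)P_-\Pi_-P$. Here $P,P_\pm$ are differential operators of
order at most two whose coefficients are $O(\la x\ra^2)$ with all
derivatives, and the coefficients of $P_\pm$ are supported in $\Cg_\pm$.
Rescale with $t_0=s$, $h^2=t-s$, so that
$\Cg_\pm=\{\pm e\cdot x\ge h^{-1}+|x|/2\}$. By \eqref{packet} the norm of
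each term is at most
\begin{equation}\label{w1}
\iint\|P_+g_\beta(1)\|\,\|P^*\Pi_-P_-^*g_\beta(0)\|\,dq\,d\xi .
\end{equation}
Put $R=h^{-1}+|q|+|\xi|$. By \eqref{straight} and Lemma
\ref{paths}\,(1), $\beta(1)=q+\xi+O(hR)$ and
$\int\ell_\beta\le C\log R$. Lemma \ref{frame} and \eqref{grad} give
\begin{equation}\label{w2}
\|\la\,\cdot-\beta(1)\ra^M\pa^\alpha g_\beta(1)\|\le C_MR^3,\qquad
|\alpha|\le2 .
\end{equation}
So both factors in \eqref{w1} are $O(R^{M_0})$ for an absolute constant
$M_0$. If $c$ is small, at least one of the inequalities
\[
\dist(\beta(1),\Cg_+)\ge cR,\qquad\dist(q,\Cg_-)\ge cR,\qquad
e\cdot\xi\ge cR
\]
holds. Indeed, if the first two fail, then
$e\cdot\xi\ge2h^{-1}+(|q|+|q+\xi|)/2-C(c+h)R\ge R/8$. In the first case
\eqref{w2} improves the bound on the first factor by $R^{-M}$. In the
other two cases the second factor is $O(R^{-M})$, because the Gaussian
$g_\beta(0)$ decays rapidly away from $q$ in position and away from $\xi$
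in frequency. Hence \eqref{w1} is bounded uniformly in $h$. For $t<s$ use
$\beta(-1)=q-\xi+O(hR)$.
\end{proof}

\subsection{Strichartz estimates}

We return to $N$ particles and to the unscaled variables. From now on $I$
is an interval of length at most $T$, where $T$ is small depending on the
fields. A cell of $X$ is a product $\Ga=\prod\Ga_j$ of cells of $\R^d$.
Two such cells are \emph{opposite} if $\Ga_j,\Ga_j'$ are opposite for
some $j$. No cell is opposite to itself. The next lemma localizes
\cite[Lemma 2.2]{Y3}; its proof is a discrete form of the argument of
Asada and Fujiwara \cite{AF}.

\begin{lemma}\label{disp}
If $\Ga,\Ga'$ are not opposite and $0<|t-s|\le T$, then
\[
\|1_\Ga U_0(t,s)1_{\Ga'}f\|_{L^\infty(X_{D,r},\Hg_D)}
\le C|t-s|^{-n_D/2}\|f\|_{L^1(X_{D,r},\Hg_D)} .
\]
\end{lemma}
\begin{proof}
By duality and scaling it suffices to treat the rescaled operator
$U_0(1,-1)$. Near $\Ga\times\Ga'$ its kernel $K$ is a product of kernels
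from Lemma \ref{kernel}. Let $P,P'$ be translates of $Z=X_{D,r}^\perp$.
By Minkowski's inequality it is enough to show that $K$ defines a
uniformly bounded operator from $L^2(\Ga'\cap P')$ to $L^2(\Ga\cap P)$.

Take maximal $1$-separated sets $S\subset\Ga\cap P$ and
$S'\subset\Ga'\cap P'$. Take $\chi\in C_0^\infty(Z)$ supported in $|w|<2$
and equal to $1$ for $|w|\le1$. Let $T_{xy}$ be the operator on $L^2(Z)$
with kernel $\chi(w)K(x+w,y+w')\chi(w')$. The unit balls about $S$ and
$S'$ cover the two sets, so it suffices to bound the block operator
$(T_{xy})\colon\ell^2(S',L^2(Z))\to\ell^2(S,L^2(Z))$. The vectors
$y-\tilde y$ and $x-\tilde x$ lie in $Z$. We may therefore integrate by
parts along them, and \eqref{phase} gives
\[
\|T_{xy}^*T_{x\tilde y}\|\le C\la y-\tilde y\ra^{-m},\qquad
\|T_{xy}T_{\tilde xy}^*\|\le C\la x-\tilde x\ra^{-m}.
\]
Blocks in different rows have orthogonal ranges, and so do the adjoints
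of blocks in different columns. As $m/2>Nd$, the Cotlar--Stein lemma
applies.
\end{proof}

For admissible $(D,p)$ let $Y=L^{l,2}(X_{D,r},\Hg_D)$ be the vector
valued Lorentz space, with $L^\infty$ in place of $L^{l,2}$ if $p=1$. By
Keel and Tao \cite[Theorem 10.1]{KT}, if $S(t)$ are uniformly bounded
operators on $\Hg$ and $S(t)S(s)^*$ obeys the bound of Lemma \ref{disp},
then $\|S(\cdot)f\|_{L^\theta(\R,Y)}\le C\|f\|$. We apply this to
$1_I(t)1_\Ga U_0(t,s)$ and sum over the finitely many cells:
\begin{equation}\label{hom}
\|U_0(\cdot,s)f\|_{L^\theta(I,Y)}\le C\|f\| .
\end{equation}
A \emph{weight of type $(D,p)$} is a function $W(t,x_{D,r})\ge0$ for
which $[W]=\|W^2\|_{L^a(I,L^p_w)}^{1/2}$ is finite. H\"older's inequality
in Lorentz spaces gives
\begin{equation}\label{whom}
\|W(t)f\|\le C\|W(t)^2\|_{L^p_w}^{1/2}\|f\|_Y,\qquad
\|WU_0(\cdot,s)f\|_{L^2(I\times X)}\le C[W]\|f\| .
\end{equation}

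\begin{proposition}\label{ret}
Let $W_1,W_2$ be bounded weights of admissible types $(D_1,p_1)$,
$(D_2,p_2)$. If both types are critical, suppose that $D_1$ and $D_2$ are
compatible. For $F_1,F_2\in L^2(I\times X)$ put
\[
\Tg=\iint_{s,t\in I,\ s<t}\big(U_0(t,s)W_1F_1(s),W_2F_2(t)\big)\,ds\,dt .
\]
Then $|\Tg|\le C[W_1][W_2]\|F_1\|\|F_2\|$, where $C$ depends only on
$N$, $d$, $p_1$, $p_2$ and the masses.
\end{proposition}
\begin{proof}
Normalize $[W_1]=[W_2]=1$. Fix $t_0\in I$. For operators $Q(t)$ and
functions $F(t)$ write $\hat Q(t)=U_0(t_0,t)Q(t)U_0(t,t_0)$ and
$\hat F(t)=U_0(t_0,t)F(t)$.

\emph{Step 1: one type is not critical.} Write $W_i=c_i(t)W_i'$ with
$c_i(t)=\ep+\|W_i(t)^2\|_{L_w^{p_i}}^{1/2}$. By \eqref{hom} and its dual,
the kernel $W_2'(t)U_0(t,s)W_1'(s)$ defines a bounded operator from
$L^{\theta_1'}(I,\Hg)$ to $L^{\theta_2}(I,\Hg)$. The Christ--Kiselev
lemma \cite{CK} states that such a bound persists, up to a constant,
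after restriction to $s<t$, provided $\theta_1'<\theta_2$. This is the
case here. Apply H\"older's inequality in time and let $\ep\to0$.

In the remaining steps both types are critical.

\emph{Step 2: $D_1\cap D_2=\emptyset$.} We use the device of Iorio and
O'Carroll \cite{IO}, in the form found in \cite{Y4}. The selfadjoint
operators $\hat W_1(s)$ and $\hat W_2(t)$ act on different tensor factors
and commute. The integrand of $\Tg$ is therefore
$(\hat W_2(t)\hat F_1(s),\hat W_1(s)\hat F_2(t))$. Apply the Schwarz
inequality on $I\times I$, and then \eqref{whom} in $t$ to the first
factor and in $s$ to the second.

We may now assume that the clusters intersect, and that $F_1(s)$ and
$F_2(t)$ are supported in fixed cells $\Ga'$ and $\Ga$ respectively.

\emph{Step 3: $\Ga$ and $\Ga'$ are opposite.} Here we split according to
the sign of a momentum, as in \cite{IK}, and write one retarded integral
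as a full integral minus an advanced one, as in \cite{HZ}. Let
$\chi_\pm,\Pi_\pm$ act on a particle $j$ for which $\Ga_j,\Ga_j'$ are
opposite. Put $Q_\pm=\chi_-\Pi_\pm$ and $f_i=\hat W_i\hat F_i$. Then
\[
\Tg=\sum_\pm\iint_{s<t}\big(\hat\chi_+(t)\hat Q_\pm(s)f_1(s),f_2(t)\big)
\,ds\,dt .
\]
By the dual of \eqref{whom}, $\|\int_Jf_i\|\le C\|F_i\|$ for all intervals
$J\subset I$. Since $\chi_+$ and $\chi_-$ have disjoint supports,
$\hat\chi_+(t)\hat Q_\pm(s)$ and its derivative in $t$ vanish for $t=s$.
Hence, on $\Sg$,
\[
\hat\chi_+(t)\hat Q_-(s)=-\iint_{s<\sigma<\tau<t}
\pa_\tau\hat\chi_+(\tau)\,\pa_\sigma\hat Q_-(\sigma)\,d\sigma\,d\tau .
\]
The integrand has norm at most $C'$ by Lemma \ref{wrong}. Integrating
first over $s<\sigma$ and $t>\tau$, we bound the term with $Q_-$ by
$CC'T^2\|F_1\|\|F_2\|$. We may assume $C'T^2\le1$. The same argument
bounds the integral with $Q_+$ over $s>t$.

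It remains to bound the integral with $Q_+$ over $I\times I$, which is
$(\int\hat Q_+f_1,\int f_2)$. By duality and \eqref{hom} it suffices that
$\Pi_+$ be bounded on the space $Y$ of $(D_1,p_1)$. Regard $e$ as a
vector in $X$, write $e=e'+e''$ with $e'\in X_{D_1,r}$ and
$e''\perp X_{D_1,r}$, and take the Fourier transform along
$X_{D_1,r}^\perp$, with dual variable $\xi''$. If $e'=0$, then $\Pi_+$ is
multiplication by a bounded function. Otherwise, conjugation by the
isometry $\exp(i(e''\cdot\xi'')(e'\cdot x)/|e'|^2)$ turns it into
$\zeta_+(-ie'\cdot\nabla)$. This is an average of Fourier projections onto
half spaces. By M.~Riesz's theorem it is bounded on Hilbert space valued
$L^q$ for $1<q<\infty$, and by interpolation on $Y$.

\emph{Step 4: $\Ga$ and $\Ga'$ are not opposite.} We use a dyadic
decomposition as in \cite{KT}. Put $n_i=n_{D_i}\ge3$. For $k\in\mathbb Z$
let
\[
\Omega_{i,k}(t)=\{2^{-(k+1)/2}<W_i(t)\le2^{-k/2}\}\subset X_{D_i,r},
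\qquad F_{i,k}=1_{\Omega_{i,k}}F_i .
\]
Then $|\Omega_{i,k}(t)|\le C2^{kn_i/2}$ and
$\sum_k\|F_{i,k}\|^2\le\|F_i\|^2$. Decompose $\{s<t\}$ into Whitney
squares $J_1\times J_2$, where $J_1,J_2$ are nonadjacent dyadic intervals
of equal length $2^j$ with adjacent parents. Let $\Tg'$ be the
contribution of $F_{1,k_1}$ and $F_{2,k_2}$ on one square, and let
$\Delta=\max_i|j-k_i|$. We claim that
\begin{equation}\label{gain}
|\Tg'|\le C2^{-c\Delta}\|F_{1,k_1}\|_{L^2(J_1\times X)}
\|F_{2,k_2}\|_{L^2(J_2\times X)} .
\end{equation}
Given this, the Schwarz inequality over the squares of each size and
Young's inequality in $j,k_1,k_2$ finish the proof.

To prove \eqref{gain}, normalize the two norms on the right to $1$. The
vector $\int_{J_i}\hat W_i\hat F_{i,k_i}$ has norm at most
$C\min(1,2^{(j-k_i)/2})$, by \eqref{whom} and by the size of $W_i$ on
$\Omega_{i,k_i}$. This gives \eqref{gain} if $j-k_i\le-\Delta/2$ for some
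$i$. Otherwise $\kappa:=2j-k_1-k_2\ge\Delta/2$, which we now assume. If
$D_1=D_2$, Lemma \ref{disp} and H\"older's inequality give
\[
|\Tg'|\le C2^j2^{-(k_1+k_2)/2}2^{-jn_1/2}2^{(k_1+k_2)n_1/4}
=C2^{-\kappa(n_1-2)/4}\le C2^{-\Delta/8}.
\]

Let $D_1\ne D_2$. Put $D_0=D_1\cap D_2$, $D_i'=D_i\setminus D_0$ and
$n_0=d|D_0|$. By compatibility $n_0\ge d\ge3$. Regard $\Omega_{i,k_i}(t)$
as a subset of $X$. Its \emph{slices} are the subsets of $\R^{n_0}$
obtained by fixing all particles outside $D_0$. Call a slice \emph{thick}
if its measure exceeds $\Lambda2^{k_in_0/2}$, where
$\Lambda=C_12^{\Delta/16}$ and $C_1$ is large.

If $D_i'=\emptyset$, then $|D_i|=1$ by compatibility. In this case, and
also if $|D_i'|=1$, we have $n_i=n_0$, and every slice has measure
$C|\Omega_{i,k_i}(t)|$, so none is thick. If $|D_i'|\ge2$, use as
coordinates on $X_{D_i,r}$ the vector $x_{D_i',r}$ and the positions of
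the particles in $D_0$ relative to the center of mass of $D_i'$. By
Fubini's theorem the thick slices lie over a subset of $X_{D_i',r}$ of
measure at most $C\Lambda^{-1}2^{k_in'/2}$, where
$n'=n_i-n_0=n_{D_i'}\ge3$. On their union, $W_i$ is thus dominated by a
critical weight $W'$ for $D_i'$ with $[W']\le C\Lambda^{-1/n'}$. By
\eqref{whom} the thick slices contribute at most $C\Lambda^{-1/n'}$ to
$\Tg'$.

Let $P_1$ and $P_2$ be the indicator functions of the unions of the other
slices, at times $s$ and $t$ respectively. Propagators of particles
outside $D_2$ commute with $P_2$, and those of particles in $D_2'$ commute
with $P_1$. Hence
\[
\|1_\Ga P_2U_0(t,s)P_11_{\Ga'}\|\le\|P_2K_0P_1\|,
\]
where $K_0$ is the tensor product of the propagators of the particles in
$D_0$, each cut off to its two cells. The last operator is fibered over
the positions of the other particles. By Lemma \ref{kernel} the kernel of
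$K_0$ is $O(2^{-jn_0/2})$, so each fiber has Hilbert--Schmidt norm at most
$C\Lambda2^{-\kappa n_0/4}$. The contribution to $\Tg'$ is at most
$C\Lambda2^{-\kappa(n_0-2)/4}\le C2^{-\Delta/16}$. This proves
\eqref{gain}.
\end{proof}

\section{Proof of Theorem \ref{main}}

Let $|I|\le T$ and $s\in I$. Combine the critical terms $v_\nu$ which
belong to the same cluster, so that there are fewer than $2^N$ of them.
Put $W_\nu=v_\nu^{1/2}$, $W_*=\sum W_\nu$ and $Z=|V|^{1/2}$. Then
$Z=\sum(Z/W_*)W_\nu$ with $0\le Z/W_*\le1$.

Let $F\in L^2(I\times X)$. Sobolev's inequality gives $\Si(2)\subset Y$
for every admissible pair. So $ZF\in L^1(I,\Si(-2))$ by \eqref{whom} and
duality. Approximate $F$ by $F_n=1_{\{W_*\le n\}}F$. The dual of
\eqref{whom} shows that $\Gg_sZF_n\to\Gg_sZF$ in $C(I,\Hg)$. Proposition
\ref{ret}, applied to truncated weights on both sides of $s$, gives
\begin{equation}\label{contr}
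\|Z\Gg_sZF\|\le\sum_{\nu,\nu'}C_{\nu\nu'}[W_\nu][W_{\nu'}]\,\|F\| .
\end{equation}
If the $\nu$-th term is not critical, then $a_\nu<\infty$, and
$[W_\nu]\to0$ uniformly as $|I|\to0$. The products of two critical terms
contribute at most $C\ep_0$ to the sum, with $C$ depending only on $N$,
$d$ and the masses. Fix $\ep_0=1/(4C)$. Then the sum in \eqref{contr} is
at most $1/2$ for all sufficiently short $I$.

By Lemma \ref{free}, a function $u\in C(I,\Hg)$ with
$Zu\in L^2(I\times X)$ solves \eqref{SE} with $u(s)=f$ if and only if
\begin{equation}\label{inteq}
u=U_0(\cdot,s)f+\Gg_sZF,\qquad F=(\operatorname{sgn}V)Zu .
\end{equation}
Eliminating $u$ gives
$F=(\operatorname{sgn}V)\big(ZU_0(\cdot,s)f+Z\Gg_sZF\big)$. By
\eqref{whom} and \eqref{contr} this has exactly one solution
$F\in L^2(I\times X)$, and $\|F\|\le C\|f\|$. Thus we have existence,
uniqueness and the properties in (1) on $I$.

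The functions $u_n=U_0(\cdot,s)f+\Gg_sZF_n$ have sources in
$L^1(I,\Hg)$, and so
\[
\|u_n(t)\|^2=\|f\|^2+2\operatorname{Im}\int_s^t(F_n,Zu_n)\,dr .
\]
By \eqref{contr}, $Zu_n\to Zu$ in $L^2(I\times X)$. Since $(F,Zu)$ is
real, we obtain $\|u(t)\|=\|f\|$. Define $U(t,s)f=u(t)$. Uniqueness gives
$U(t,r)U(r,s)=U(t,s)$ on $I$, so these isometries are unitary. They are
jointly strongly continuous because $U(t,s)=U(t,t_0)U(s,t_0)^{-1}$.
Composing them over consecutive short intervals gives the propagator on
$\R$ and proves (1).

Let $(D,p)$ be as in (2), and let $W$ be a bounded weight of this type.
By \eqref{inteq}, \eqref{whom} and Proposition \ref{ret},
$\|Wu\|\le C[W]\|f\|$ on each short interval. The exponents $\theta/2$
and $l/2$ are dual to $a$ and $p$. Taking the supremum over
$\|W^2\|_{L^a(I,L^p)}\le1$ and summing over the short intervals proves
\eqref{str}. \qed

\begin{remark}\label{log}
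For the existence of the propagator and for (1), neither compatibility
nor smallness is needed for a critical term with
$v_\nu\log^3(2+v_\nu)\in L^\infty(I,L_w^{p_\nu})$. Indeed, let $J$ have
length $2^j<1$, and split $W_\nu$ at the height $2^{-j/4}$. Then
\eqref{whom} gives
\[
\|W_\nu U_0(\cdot,s)f\|_{L^2(J\times X)}\le C(2^{j/4}+|j|^{-3/2})\|f\| .
\]
Summing over the Whitney squares, we see that every term of
\eqref{contr} which involves $W_\nu$ can be replaced by
$C\sum_{2^j\le|I|}(2^{j/4}+|j|^{-3/2})$. This tends to $0$ with $|I|$.
\end{remark}

\section{Proof of Theorem \ref{sharp}}

The field will confine fast particles to a thin tube around an axis, as in
the quasimode constructions of \cite{GVV,FG}. Inside the tube, an
interaction with small $L^p$ norms can double all velocities by a resonant
(Rabi) transition. We repeat this infinitely often before time $1$.

\subsection{The field and approximate solutions}

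Write points of $\R^d$ as $(z,y)\in\R\times\R^{d-1}$. Let $\kappa$ be a
smooth odd function with $\kappa(z)=z^{-\mu}$ for $z\ge1$, and let
$\zeta\in C_0^\infty(\R^{d-1})$ be real and equal to $1$ near $0$. Define
\[
A(z,y)=\big(-\tfrac12\kappa(z)\zeta(y)|y|^2,0,\dots,0\big).
\]
All derivatives of $A$ are $O(\la x\ra^{-\mu})$, so Assumption \ref{A}
holds. Put $\eta=(1-\mu)/2\in(0,1/2]$, $n=N(d-1)$ and
$\mathcal L=i\pa_t-H_0$.

Let $N$ be even, $x_j=(z_j,y_j)$ and $y=(y_1,\dots,y_N)\in\R^n$. Decompose
$(z_1,\dots,z_N)=\rho e+\sigma$, where
$e=N^{-1/2}(1,-1,\dots,1,-1)$ and $\sigma\perp e$. Note that $\rho$ is a
function of $x_{D,r}$. Let $g(t,\sigma)$ be a normalized Gaussian solution
of $i\pa_tg=-\frac12\Delta_\sigma g$, and fix a real
$f_*\in C_0^\infty((1,2))$ with $\|f_*\|=1$.

For large $k$ put $t_k=1-1/k$. Let $L_k$ be the affine function with
$L_k(t_k)=2^k$ and $L_k(t_{k+1})=2^{k+1}$, and define
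\begin{gather*}
\lambda_k=\dot L_k/L_k,\qquad
\omega_k=N^{-\eta/2}\lambda_k^{1/2}\rho^\eta,\qquad
\Theta_k=\frac{\lambda_k\rho^2}2-\frac{n\,\omega_k}{(1+2\eta)\lambda_k},\\
f_k=L_k^{-1/2}f_*(\rho/L_k),\qquad
\psi_k=(\omega_k/\pi)^{n/4}e^{-\omega_k|y|^2/2},\qquad
u_k=e^{i\Theta_k}f_k\psi_k\,g .
\end{gather*}
Then $\|u_k(t)\|=1$. For fixed $(t,\rho)$, the function $\psi_k$ spans the
kernel of
$\Ng_k=-\frac12\Delta_y+\frac12\omega_k^2|y|^2-\frac n2\omega_k$. With
$\Dg_k=\pa_t+\lambda_k\rho\,\pa_\rho$ we have
\begin{equation}\label{ids}
\dot\lambda_k=-\lambda_k^2,\qquad
\Dg_k\frac{\omega_k}{\lambda_k}=\Big(\frac12+\eta\Big)\omega_k,\qquad
\Big(\Dg_k+\frac{\lambda_k}2\Big)f_k=0 .
\end{equation}

We work on $[t_k,t_{k+1}]$ and write $R=2^k$. Objects with index $k-1$
will be used only on $J_k=[t_k,t_k+k^{-4}]$. On $J_k$, as $k\to\infty$,
\begin{equation}\label{onJ}
\lambda_k\sim k^2,\qquad\lambda_{k-1}\sim k^2/2,\qquad
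\|f_k-f_{k-1}\|_{L^2(d\rho)}\le Ck^{-2}.
\end{equation}
The last bound holds because $L_{k-1}(t_k)=L_k(t_k)$.

Write $O_*(R^m)$ for a function whose norm in $\Hg$ is at most $Ck^CR^m$,
uniformly in $t$. An \emph{amplitude of order $m$} is a function
\[
b=R^{m-1/2+n\eta/4}\,\tilde b(t,\rho/R,R^{\eta/2}y),
\]
where $\tilde b$ is smooth, supported in $[1,5]$ in its second variable
and Schwartz in its third, and each seminorm of $\tilde b$, including
derivatives in all variables, is bounded by a power of $k$. Then
$bg=O_*(R^m)$. The operators $\pa_t$ and $\rho\pa_\rho$ preserve the order,
$\Delta_y$ raises it by $\eta$, and $|y|^2$ lowers it by $\eta$. The
products $f_i\psi_j$ with $i,j\in\{k-1,k\}$ have order $0$.

Let $\Theta$ be a fixed linear combination of $\Theta_{k-1}$ and
$\Theta_k$, and let $b$ have order $m$. On the function $e^{i\Theta}bg$ we
may replace $H_0$ by
\[
-\tfrac12\Delta+\tfrac12N^{-\eta}\rho^{-\mu}|y|^2(-i\pa_\rho)
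\]
with an error $O_*(R^{m-\eta})$. To see this, expand the squares in $H_0$.
The terms which contain $A$ but not $\pa_\rho$ carry a factor $|y_j|^2$ and
are $O_*(R^{m-\eta})$. In the other terms $\pa_\rho$ costs $k^CR$. There we
use $1-\zeta(y_j)=O(|y_j|^M)$ for large $M$, and
$\kappa(\rho/\sqrt N\pm\sigma_j)=(\rho/\sqrt N)^{-\mu}+O(|\sigma|/R)$.
It follows that
\begin{multline}\label{wkb}
\mathcal L(e^{i\Theta}bg)=e^{i\Theta}g\Big[-\Theta_t-\tfrac12\Theta_\rho^2
+i\big(\pa_t+\Theta_\rho\pa_\rho+\tfrac12\Theta_{\rho\rho}\big)\\
+\tfrac12\Delta_y-\tfrac12N^{-\eta}\rho^{-\mu}\Theta_\rho|y|^2\Big]b
+O_*(R^{m-\eta}).
\end{multline}
For $j\in\{k-1,k\}$ we have
$\pa_\rho\Theta_j=\lambda_j\rho+O(R^{\eta-1})$, and \eqref{ids} reduces
this to
\begin{equation}\label{wkb2}
\mathcal L(e^{i\Theta_j}bg)=e^{i\Theta_j}g\,
\big[i(\Dg_j+\lambda_j/2)-\Ng_j\big]b+O_*(R^{m-\eta}).
\end{equation}

We write $G\equiv0$ if $G=\mathcal Lw+O_*(R^{-\eta})$ for some smooth
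$\Sg$-valued function $w=O_*(R^{-\eta})$.

\begin{lemma}\label{remove}
Let $b$ have order $0$. Then $e^{i\Theta}bg\equiv0$ in each of the
following cases.
\begin{enumerate}
\item[{\rm(a)}] $\Theta=\Theta_j$ with $j\in\{k-1,k\}$, and
$b\perp\psi_j$ in $L^2(dy)$ for all $(t,\rho)$. If $j=k-1$, $b$ is assumed
to vanish for $t\notin J_k$.
\item[{\rm(b)}] $\Theta=2\Theta_k-\Theta_{k-1}$ or
$\Theta=2\Theta_{k-1}-\Theta_k$, and $b$ vanishes for $t\notin J_k$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) In the variable $\omega_j^{1/2}y$, the operator $\Ng_j$ is $\omega_j$
times a fixed harmonic oscillator, whose inverse on the orthogonal
complement of its kernel is continuous on $\Sg$. So $\Ng_j^{-1}b$ has
order $-\eta$. Use \eqref{wkb2} with $w=-e^{i\Theta_j}g\,\Ng_j^{-1}b$.

(b) By \eqref{ids},
$\Theta_t+\frac12\Theta_\rho^2=(\lambda_k-\lambda_{k-1})^2\rho^2
+O(k^CR^\eta)$. The other terms in the bracket of \eqref{wkb} raise the
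order by at most $\eta$. Take
$w=-e^{i\Theta}g\,(\lambda_k-\lambda_{k-1})^{-2}\rho^{-2}b$, whose
amplitude has order $-2$ by \eqref{onJ}.
\end{proof}

\subsection{Proof of statement (1)}

Let $\vartheta$ be a smooth function which increases from $0$ to $\pi/2$
in the interior of $J_k$, with $\vartheta^{(j)}=O(k^{4j})$. Put
\[
\tilde u=\cos\vartheta\,u_{k-1}+\sin\vartheta\,u_k .
\]
Since $\psi_j$ is real and normalized, $\Dg_j\psi_j\perp\psi_j$. Hence
\eqref{ids}, \eqref{wkb2} and Lemma \ref{remove}\,(a) give
\begin{equation}\label{r1}
\mathcal L\tilde u\equiv i\dot\vartheta g\big(\cos\vartheta\,
e^{i\Theta_k}f_k\psi_k-\sin\vartheta\,e^{i\Theta_{k-1}}f_{k-1}\psi_{k-1}
\big).
\end{equation}
The overlap $q=\int\psi_k\psi_{k-1}\,dy$ is a positive smooth function of
$\lambda_k/\lambda_{k-1}$. It therefore depends only on $t$, and $q\ge c$
on $J_k$. Define the real function
\[
V_k(t,\rho)=-\frac{2\dot\vartheta}q\sin(\Theta_k-\Theta_{k-1})
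=\frac{i\dot\vartheta}q\big(e^{i(\Theta_k-\Theta_{k-1})}
-e^{-i(\Theta_k-\Theta_{k-1})}\big).
\]
Two of the four terms of $V_k\tilde u$ fall under Lemma
\ref{remove}\,(b). In the other two, part (a) allows us to replace
$\psi_{k-1}$ by $q\psi_k$ and $\psi_k$ by $q\psi_{k-1}$. Thus
\begin{equation}\label{r2}
V_k\tilde u\equiv i\dot\vartheta g\big(\cos\vartheta\,
e^{i\Theta_k}f_{k-1}\psi_k-\sin\vartheta\,e^{i\Theta_{k-1}}f_k\psi_{k-1}
\big).
\end{equation}
By \eqref{onJ}, the right sides of \eqref{r1} and \eqref{r2} differ by
$O(k^{-2})$ in $L^1(J_k,\Hg)$.

We next cut off $V_k$. The space $X_{D,r}$ has coordinates
$(\rho,\sigma',y')$, where $\sigma'$ and $y'$ are orthogonal projections of
$\sigma$ and $y$, of dimensions $N-2$ and $(N-1)(d-1)$. Choose
$\chi_k\in C_0^\infty(X_{D,r})$ with $0\le\chi_k\le1$, equal to $1$ on
\[
\{R\le\rho\le5R,\ |\sigma'|\le k,\ |y'|\le kR^{-\eta/2}\},
\]
and supported in a set of comparable measure on which $\rho\ge R/2$.
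Gaussian decay gives $\|(1-\chi_k)\tilde u\|\le Ce^{-ck^2}$. Define
\[
V=\sum_{k\ge k_0}\chi_kV_k .
\]
The sum is locally finite, so $V$ is smooth. It vanishes for $t$ outside
the intervals $J_k$. On $J_k$ we have $|V|\le Ck^4$ and
\[
\|V(t)\|_{L^p(X_{D,r})}\le Ck^C\,2^{k(1-\eta(N-1)(d-1)/2)/p}.
\]
By the hypothesis on $N$ this tends to $0$ for every $p<\infty$. Hence
$V\in C(\R,L^p(X_{D,r}))$.

As $V$ is bounded on $[0,t]\times X$ for each $t<1$, Lemma \ref{free} and
the Dyson series show that solutions of \eqref{SE} in $C([0,1),\Hg)$ are
unique and are given by unitary operators $U(t,s)$. By \eqref{r1} and
\eqref{r2} there is $w=O_*(R^{-\eta})$ such that
$(\mathcal L-V)(\tilde u-w)$ is $O(k^{-2})$ in $L^1([t_k,t_{k+1}],\Hg)$.
Duhamel's formula gives
\[
\|U(t_{k+1},t_k)u_{k-1}(t_k)-u_k(t_{k+1})\|\le Ck^{-2}.
\]
Choose $k_0$ with $C\sum_{k\ge k_0}k^{-2}<1/2$, and let
$f=U(0,t_{k_0})u_{k_0-1}(t_{k_0})$. Since $u_k(t_{k+1})$ is a unit vector
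supported in $\{\rho\ge2^k\}$, we obtain
\[
\|1_{\{\rho\ge2^k\}}U(t_{k+1},0)f\|\ge1/2,\qquad k\ge k_0 .
\]
So $U(t,0)f$ has no limit in $\Hg$ as $t\uparrow1$. \qed

\subsection{Proof of statement (2)}

Now $N=1$, $n=d-1$, $0\le t\le1$, and $R$ is a large parameter. Define
$\psi$ and $\Ng$ as above with $\omega(t)=R^\eta(1+t)^{-\mu/2}$. Let $g$
be a normalized free Gaussian solution in one variable, and put
\[
G=\exp\Big(iRz-\frac i2R^2t-\frac{in}2\int_0^t\omega\Big)\,
g(t,z-R(1+t)).
\]
Let $b=R^{n\eta/4}\tilde b(t,R^{\eta/2}y)$ with $\tilde b$ bounded in
$C^1([0,1],\Sg)$. We have
$R\kappa(z)=\omega^2+O(|z-R(1+t)|)$. Expanding $H_0$ as before gives
\[
\|\mathcal L(Gb)-G(i\pa_t-\Ng)b\|\le CR^{-\eta}.
\]
Take $b=\psi+i\Ng^{-1}\pa_t\psi$. Then $\mathcal L(Gb)$ and $G(b-\psi)$
are $O(R^{-\eta})$ in $L^2$. Hence the solution $u$ with the normalized
data $G\psi|_{t=0}$ stays within $O(R^{-\eta})$ of $G\psi$. At every time
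it therefore has $L^2$ norm at least $c$ on a set of measure
$O(R^{-n\eta/2})$. For $l>2$, H\"older's inequality gives
\[
\|u(t)\|_{L^l}\ge cR^{\frac{n\eta}2(\frac12-\frac1l)},\qquad0\le t\le1 .
\]
Letting $R\to\infty$ contradicts \eqref{str}. \qed

\end{document}
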